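\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\ce}{c_{\mathrm e}}
\newcommand{\ci}{c_{\mathrm i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Col}{\mathcal{C}}

\title{Immunization Restores Asymptotically Optimal Welfare\\ under Random Attack and Probabilistic Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a game in which $n$ agents buy links to one another, an attack starts at a random vertex and spreads as an independent cascade with probability $p$, and each agent is paid the expected size of her surviving component. Chen, Jabbari, Kearns, Khanna and Morgenstern showed that an equilibrium of this game can lose a constant fraction of the optimal welfare. They asked what happens to density and welfare when agents can also buy immunization. The answer was known only for deterministic spread.

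We answer both parts of the question for every $p\in[0,1]$ and all constant prices, with bounds that are uniform in $p$. Every equilibrium has $O(n)$ edges, and every equilibrium with at least one edge has welfare $\Omega(n^2)$. Our main result is that every equilibrium with at least one edge and one immunized agent has welfare $n^2-O(n^{15/8})$. The price of anarchy over these equilibria therefore tends to $1$. The key step is to show that selfish agents do not sustain an epidemic that breaks up the network but that no single agent could stop.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study network formation when links carry both value and risk. In the reachability game of Bala and Goyal~\cite{BG}, agents pay for edges and benefit from the size of their connected component. Every non-empty equilibrium is a tree and has welfare $n^2-O(n)$. A basic question is whether this efficiency survives when the edges can also transmit an attack.

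Two previous models address the question. Goyal et al.~\cite{Goyal} let agents buy immunization against an attack that spreads \emph{deterministically} among unprotected agents. Their equilibria have at most $2n-4$ edges. Those with at least one edge and one immunized agent, which they call \emph{non-trivial}, have welfare $n^2-O(n^{5/3})$. Doubez, Lenzner and Wunderlich~\cite{DLW} improved this to $n^2-O(n)$. Chen et al.~\cite{Chen} let the attack spread \emph{probabilistically}, by the independent cascade model~\cite{KKT}, but allow no immunization. They prove that equilibria have $O(n\log n/p)$ edges and that sparse non-empty equilibria have welfare $\Omega(n^2)$. They also exhibit an equilibrium with welfare about $0.4n^2$. Each of the two papers suggests the combined model as future work: Goyal et al.\ name probabilistic spread, and Chen et al.\ ask for the effect of immunization on density and welfare.

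The deterministic analysis does not carry over. When $p=1$, an edge on a cycle of unprotected agents is useless, so unprotected regions are trees. A destructive outbreak then has a center, and the agent at the center would rather immunize. When $p<1$, redundant edges are valuable and an outbreak need not have a center. On a supercritical expander, for example, an epidemic can shatter the network with constant probability while no agent gains more than a constant by immunizing. The price of immunization alone cannot exclude such a network.

\medskip
\noindent\textbf{Our Results and Techniques}
Let $\ce$ and $\ci$ be the prices of an edge and of immunization. They are arbitrary positive constants, while $p\in[0,1]$ may depend on $n$. We first bound the density.

\begin{thm}[Statement of Theorem~\ref{thm:density}]
Every equilibrium network has at most $(2+2\ci/\ce)(n-1)$ edges.
\end{thm}

This is tight up to a constant factor and does not involve $p$. The proof charges each edge that becomes a bridge after the attack to many edges between dead and surviving agents. The option to immunize limits the total value of the latter edges.

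Our main result is that the efficiency of the attack-free game is restored.

\begin{thm}[Informal Statement of Theorems~\ref{thm:main} and~\ref{thm:nonempty}]
Every non-trivial equilibrium has welfare $n^2-O(n^{15/8})$. Every equilibrium with at least one edge has welfare $\Omega(n^2)$, and has welfare $n^2-O(n)$ if $p$ exceeds a constant $p_0<1$ that depends only on the prices.
\end{thm}

The proof pairs two deviations. An immunized agent $z$ can link to anyone without risk. Hence no agent derives more than $\ce$ from the outcomes in which she is separated from $z$. In turn, an agent who owns two edges can replace both by one edge to $z$. This saves $\ce$, which covers everything she loses in those outcomes. She therefore keeps both edges only if they connect other agents to $z$. We use a correlation inequality to show that this motive is negligible whenever the attack is likely to shatter the network. Such a network must then be almost a tree, and we show that an almost-tree in equilibrium is not likely to be shattered.

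All our bounds need immunization to be available at a constant price. We do not know whether the exponent $15/8$ can be lowered to $1$ for every $p$.

\medskip
\noindent\textbf{Organization}
Section~\ref{sec:model} defines the game and reviews earlier work, and Section~\ref{sec:examples} gives examples of equilibria. Section~\ref{sec:density} treats edge density and Section~\ref{sec:welfare} treats welfare. Section~\ref{sec:conclusions} lists open questions.

\section{Model}
\label{sec:model}

We add the immunization option of~\cite{Goyal} to the game of~\cite{Chen}. The players form a set $V$ of size $n$. Player $u$ chooses a set $s_u\subseteq V\setminus\{u\}$ of players to whom she buys edges, and a bit $y_u$ that indicates whether she buys immunization. The purchased edges form an undirected graph $G=(V,E)$. Players who are not immunized are \emph{vulnerable}, and $\U$ is the set of vulnerable players.

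Each edge with two vulnerable endpoints is \emph{open} independently with probability $p$. All other edges are \emph{closed}. A \emph{cluster} is a connected component of the graph on $\U$ formed by the open edges. As in~\cite{Chen}, the adversary attacks a uniformly random vertex $a\in V$. If $a$ is vulnerable, the attack kills the cluster $K$ that contains $a$. Otherwise $K=\emptyset$.\footnote{The random adversary of~\cite{Goyal} draws $a$ from $\U$ instead. Appendix~\ref{app:goyal} shows that our results hold for that adversary too, with different constants.}

Let $C_u$ be the component of $u$ in $G-K$, with $C_u=\emptyset$ if $u\in K$. The \emph{benefit} of $u$ is $\E|C_u|$ and her \emph{utility} is
\[
\E|C_u|-\ce|s_u|-\ci y_u .
\]
The \emph{social welfare} is the sum of the utilities and is at most $n^2$. An \emph{equilibrium} is a profile in which no player can strictly increase her utility by changing her strategy. In an equilibrium no edge is bought twice.

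We write $q=1-p$ and $\lambda=\ce+\ci$. We write $\E[X;\mathcal E]$ for the expectation of $X$ times the indicator of the event $\mathcal E$. Constants in asymptotic notation depend only on $\ce$ and $\ci$. To compare two profiles, we use the same attacked vertex and the same coin for each pair of vertices. Under this coupling, dropping edges or immunizing can only shrink $K$, and an edge with an immunized endpoint has no effect on $K$.

\subsection{Related Work}
\label{sec:related}

The closest papers are~\cite{Chen,DLW,Goyal}. The last two treat $p=1$, prove their welfare bounds for $\ce,\ci>1$, and also cover adversaries who choose their target strategically. We consider only random attacks. For these, Theorem~\ref{thm:nonempty} and Appendix~\ref{app:goyal} extend the tight bound of~\cite{DLW} from $p=1$ to an interval of values of $p$. Theorem~\ref{thm:main} extends the asymptotic optimality proved in~\cite{Goyal} to all $p$. We know of no earlier density or welfare bound for the combined model with $0<p<1$.

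We borrow three ideas from these papers. Passing to a highly connected subgraph comes from~\cite{Chen}. Redirecting an edge to an immunized vertex is a deviation used in~\cite{Goyal}. The block-cut tree and the immunization of a central vertex are used in~\cite{DLW}. We also use two standard devices from percolation. One is to condition on a component and apply the Harris inequality outside it, as in van den Berg, H\"aggstr\"om and Kahn~\cite{BHK}. The other is to bound the variance of the number of vertices in large clusters; see~\cite{BBLR,HN} for related arguments.

Other work models different risks. Kliemann~\cite{Kliemann} studies the failure of one link. Aspnes, Chang and Yampolskiy~\cite{ACY} study immunization on a fixed network. Blume et al.~\cite{Blume} study bilateral link formation under contagion, without immunization or reachability benefits. Their stable networks can lie past the epidemic threshold and lose most of the welfare, in contrast with what we prove here.

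\section{Examples of Equilibrium Networks}
\label{sec:examples}

\begin{definition}
An equilibrium is \emph{non-empty} if it has at least one edge. Following~\cite{Goyal}, it is \emph{non-trivial} if it also has at least one immunized vertex.
\end{definition}

Let $n$ be large. If $\ce\ge1$, the empty network with nobody immunized is an equilibrium, and its welfare is $n-1$. A good welfare guarantee must therefore assume an edge.

Non-trivial equilibria exist for all prices and every constant $p>0$. Consider the hub-spoke network in which each spoke buys her own edge. If $\ci\le1$, immunize everyone. Each player has benefit $n$, and would lose at least $1$ by becoming vulnerable. If $\ci\ge1$, immunize only the hub. A spoke would gain exactly $1$ by immunizing. The hub would lose at least $p(n-1)$ by becoming vulnerable. In both cases no change of edges helps, so these are equilibria. They have $n-1$ edges and welfare $n^2-\Theta(n)$.

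Without immunization the same network has welfare at most $qn^2+O(n)$, since an attack on a spoke kills the hub with probability $p$. This is the inefficient equilibrium of~\cite{Chen}. Immunization clearly repairs this example. We will show that every non-trivial equilibrium is efficient.

\section{Edge Density}
\label{sec:density}

\begin{thm}
\label{thm:density}
For all $n$ and $p$, every equilibrium network has at most $(2+2\ci/\ce)(n-1)$ edges.
\end{thm}

We begin with two consequences of equilibrium that are used throughout the paper. Let $K^u\subseteq K$ be the set that would be killed if $u$ were immunized. Let $C^u_w$ be the component of $w$ in $G-K^u$, which is empty if $w\in K^u$.

\begin{lemma}
\label{lem:imm}
In an equilibrium, for all players $u,w$ and every immunized player $z$,
\begin{align}
\E\bigl[\,|C^u_u\cup C^u_w|-|C_u|\,\bigr]&\le\lambda, \label{eq:imm}\\
\E\bigl[\,|C_w|;\ u\notin C_w\bigr]&\le\lambda, \label{eq:add}\\
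\E\bigl[\,|C_w|;\ z\notin C_w\bigr]&\le\ce. \label{eq:anchor}
\end{align}
The random variable in~\eqref{eq:imm} is non-negative, and the bound there improves to $\ci$ when $w=u$.
\end{lemma}
\begin{proof}
Let $u$ immunize and buy an edge to $w$, skipping either purchase if it is unnecessary. Her component becomes $C^u_u\cup C^u_w$, and her gain cannot exceed the price. The new component contains $C_u\cup C_w$, and these two sets are disjoint when $u\notin C_w$. An immunized player pays only for the edge.
\end{proof}

\begin{lemma}
\label{lem:drop}
Suppose that $u$ buys the edge $e$ in an equilibrium. Let $A_e\subseteq C_u\setminus\{u\}$ be the set of vertices that leave $C_u$ when $e$ is deleted from $G-K$. Then $\E|A_e|\ge\ce$.
\end{lemma}
\begin{proof}
Dropping $e$ saves $\ce$ and does not enlarge $K$, so it removes at most $A_e$ from the component of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
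Let $k$ be the least integer greater than $2+2\ci/\ce$, and suppose that $|E|>(k-1)(n-1)$. Repeatedly split $G$ along cuts with fewer than $k$ edges. There are at most $n-1$ splits, so some edge is never cut. Hence $G$ has a $k$-edge-connected subgraph $H$ with at least one edge.

Let $C$ be a component of $G-K$. Let $r(C)$ count the edges of $H$ that are bridges of $C$, and let $d(C)$ count the edges of $H$ between $C$ and $K$. If $r(C)\ge1$, deleting these bridges splits $C$ into $r(C)+1$ parts. Each part contains some but not all vertices of $H$, so at least $k$ edges of $H$ leave it. Thus $k(r(C)+1)\le 2r(C)+d(C)$, and in all cases $r(C)\le d(C)/(k-2)$.

The set $A_e$ is empty unless $e$ is a bridge of a component of $G-K$. Summing Lemma~\ref{lem:drop} over $E(H)$ gives
\[
\ce|E(H)|\le \E\sum_C|C|\,r(C)\le\frac{1}{k-2}\sum_{uw\in E(H)}\Bigl(\E[|C_w|;\,u\in K]+\E[|C_u|;\,w\in K]\Bigr).
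\]
If $u\in K$ and $w$ is adjacent to $u$, then $C_u=\emptyset$ and $C_w\subseteq C^u_u$. By Lemma~\ref{lem:imm}, each expectation on the right is therefore at most $\ci$. We obtain $\ce\le2\ci/(k-2)$, contrary to the choice of $k$.
\end{proof}

\section{Social Welfare}
\label{sec:welfare}

We prove the following two theorems.

\begin{thm}
\label{thm:main}
For every $p\in[0,1]$, every non-trivial equilibrium has social welfare at least $n^2-O(n^{15/8})$.
\end{thm}

\begin{thm}
\label{thm:nonempty}
There is a constant $q_0>0$, depending only on $\ce$ and $\ci$, such that every non-empty equilibrium has social welfare at least
\[
n^2-O(n)\quad\text{if } q\le q_0,\qquad\text{and}\qquad q^{4+4\ci/\ce}\,n^2-O(n)\quad\text{if } q>q_0 .
\]
In particular, the welfare is $\Omega(n^2)$ uniformly in $p$.
\end{thm}

Section~\ref{sec:collapse} reduces both theorems to bounding the probability that the attack leaves no large component. Section~\ref{sec:largep} proves Theorem~\ref{thm:nonempty}, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Throughout, we fix a non-empty equilibrium and take $n$ sufficiently large.

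\subsection{Collapses}
\label{sec:collapse}

\begin{lemma}
\label{lem:giant}
$G$ has a component $G_0$ with at least $n-2\lambda$ vertices, and $G_0$ contains every immunized vertex.
\end{lemma}
\begin{proof}
Let $S\ne V$ be a component of $G$. Inequality~\eqref{eq:add} with $w\in S$ and $u\notin S$ gives $|S|(1-|S|/n)\le\lambda$. So $|S|\le2\lambda$ or $|S|\ge n-2\lambda$.

Suppose that all components have at most $2\lambda$ vertices, and let $S$ be one that contains an edge. Then $|S|\ge\ce+1$ by Lemma~\ref{lem:drop}. Let a player in another component buy an edge into $S$. She gains $|S|$ if $a$ lies in neither component, and she loses at most $2\lambda$ otherwise. Her expected gain is at least $\ce+1-O(1/n)>\ce$, a contradiction. So $G_0$ exists.

By Lemma~\ref{lem:drop}, the buyer $w$ of any edge has $\E|C_w|>\ce$. By~\eqref{eq:anchor}, every immunized vertex lies in the same component of $G$ as $w$.
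\end{proof}

\begin{definition}
A set $X\subseteq V$ \emph{shatters} if every component of $G-X$ has fewer than $n/3$ vertices. A \emph{collapse} is the event $\Col$ that $K$ shatters. We write $\pi=\Pr[\Col]$.
\end{definition}

\begin{lemma}
\label{lem:basic}
The following hold for all players $u$ and $w$.
\begin{enumerate}
\item[(a)] Any two connected shattering sets intersect.
\item[(b)] $\E[|C_w|;\,\Col]\le2\lambda$.
\item[(c)] $\Pr[u\in K\text{ and }K^u\text{ does not shatter}]\le9\lambda/n$. In particular, $\Pr[u\in K,\ \overline\Col\,]\le9\lambda/n$.
\item[(d)] The social welfare is at least $(1-\pi)n^2-O(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both sets lie in $G_0$. If they are disjoint, the second lies in a component $C$ left by deleting the first from $G_0$. Then $G_0-C$ is connected, avoids the second set, and has at least $n/3$ vertices. This is a contradiction.

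(b) Averaging~\eqref{eq:add} over $u$ gives
\begin{equation}
\label{eq:avg}
\E\bigl[\,|C_w|(1-|C_w|/n)\bigr]\le\lambda ,
\end{equation}
and $|C_w|<n/3$ in a collapse.

(c) On the first event, $C_u=\emptyset$ and the average of $|C^u_w|$ over $w$ is at least $n/9$. Now average~\eqref{eq:imm} over $w$. The second event implies the first because $K^u\subseteq K$.

(d) Let $\ell$ be the size of the largest component of $G-K$. Summing~\eqref{eq:avg} over $w$ gives $\E[\ell^2(n-\ell)]\le\lambda n^2$, so $\E[n-\ell;\,\overline\Col\,]\le9\lambda$. Since $\ell^2\ge n^2-2n(n-\ell)$, the total benefit is at least $\E[\ell^2]\ge(1-\pi)n^2-18\lambda n$. The total expenditure is $O(n)$ by Theorem~\ref{thm:density}.
\end{proof}

The next lemma is our tool for valuing edges. Suppose that the attack has killed the whole boundary of a set $S$. The lemma says that it then spreads outside $S$ at least as well as an independent cascade started from that boundary.

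Fix a player $u$ and a set $D$ of edges incident to $u$. Let $\tilde K$ be the set killed in $G-D$. Then $\tilde K\subseteq K$, with equality if $u\notin K$ or if all edges of $D$ are closed. Call a connected set $S\subseteq V\setminus\{u\}$ \emph{admissible} if the set $Z$ of its outside neighbors in $G-D$ is non-empty and contained in $\U\setminus\{u\}$. For such a set define:
\begin{itemize}
\item $\A_S$, the event that $S$ is a component of $G-D-\tilde K$;
\item $W_S$, the set consisting of $Z$ and all vertices joined to $Z$ by open paths in $G-D-S$.
\end{itemize}
The events $\A_S$ for different sets $S$ containing a given vertex are disjoint.

\begin{lemma}
\label{lem:wire}
Let $S$ be admissible. On $\A_S$ we have $\tilde K=W_S$. If $\B$ is a decreasing event determined by the states of the edges of $G-D-S$, and $\Pr[\B]\le\eta<1$, then
\[
\Pr[\A_S\cap\B]\le\frac{\eta}{1-\eta}\,\Pr[\A_S\setminus\B].
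\]
\end{lemma}
\begin{proof}
The event $\A_S$ occurs exactly when $a\notin S$, all edges between $S$ and $Z$ are closed, and the cluster of $a$ in $G-D-S$ contains $Z$. In that case this cluster equals both $\tilde K$ and $W_S$. Given $a$ and the states of the edges between $S$ and $Z$, the event $\A_S$ is increasing in the edges of $G-D-S$. The event $\B$ is independent of this conditioning. The Harris inequality (Appendix~\ref{app:tools}) gives $\Pr[\A_S\cap\B]\le\eta\Pr[\A_S]$, and the claim follows.
\end{proof}

\subsection{Large $p$ Regime}
\label{sec:largep}

\begin{lemma}
\label{lem:forest}
There is a constant $q_0>0$ such that if $q\le q_0$, then $G[\U]$ is a forest and $\pi\le9\lambda/n$.
\end{lemma}
\begin{proof}
Choose an integer $L$ with $36\lambda/L<\ce/(2\lambda)$, and then $q_0\le1/2$ with $2Lq_0<\ce/(2\lambda)$. Suppose that the edge $e=uv$, bought by $u$, lies on a cycle of $G[\U]$. Let $\tau$ be the probability that no open path joins $u$ to $v$ in $G-e$. We bound $\tau$ from both sides.

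\emph{Upper bound.} If the cycle has at most $2L$ edges, then $\tau\le2Lq$. Otherwise, with probability at least $1-2Lq$, the clusters $J_u$ and $J_v$ of $u$ and $v$ in $G-e$ both have at least $L$ vertices. If they differ, at most one shatters, by Lemma~\ref{lem:basic}(a). Let $\mathcal F$ be the event that $J_u\ne J_v$, $|J_u|\ge L$, and $J_u$ does not shatter. If $\mathcal F$ occurs, $e$ is open and $a\in J_u$, then $v\in K$ and $K^v=J_u$. Lemma~\ref{lem:basic}(c) gives $p(L/n)\Pr[\mathcal F]\le9\lambda/n$, so $\Pr[\mathcal F]\le18\lambda/L$. The same holds with $u$ and $v$ exchanged. In both cases $\tau\le2Lq+36\lambda/L<\ce/\lambda$.

\emph{Lower bound.} Take $D=\{e\}$. For an admissible set $S\ni v$, let $\B_S$ be the event $u\notin W_S$. If $A_e$ takes a non-empty value $S$, then $S$ is admissible, because $e$ lies on a cycle, and $\A_S\cap\B_S$ occurs. An open path from $u$ to $v$ in $G-e$ meets $Z$ before it meets $S$, so $\Pr[\B_S]\le\tau$. On $\A_S\setminus\B_S$ we have $u\in K$, and also $S\subseteq C^u_u$ because $K^u\subseteq\tilde K$. Lemmas~\ref{lem:drop}, \ref{lem:wire} and~\ref{lem:imm} give
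\[
\ce\le\sum_S|S|\Pr[\A_S\cap\B_S]\le\frac{\tau}{1-\tau}\sum_S|S|\Pr[\A_S\setminus\B_S]\le\frac{\tau}{1-\tau}\,\ci .
\]
Hence $\tau\ge\ce/\lambda$. This contradiction shows that $G[\U]$ is a forest.

If $\pi=0$ we are done. Otherwise, the connected shattering subsets of $\U$ are pairwise intersecting subtrees of a forest, so they have a common vertex $h$. In every collapse $h\in K$. The set $K^h$ is empty or connected and avoids $h$, so it does not shatter. Lemma~\ref{lem:basic}(c) now gives $\pi\le9\lambda/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonempty}]
The case $q\le q_0$ follows from Lemmas~\ref{lem:forest} and~\ref{lem:basic}(d). Let $q>q_0$. By convexity and Theorem~\ref{thm:density},
\[
\Pr[|K|\le1]\ge\frac1n\sum_v q^{\deg v}\ge q^{2|E|/n}\ge q^{4+4\ci/\ce}.
\]
The empty set does not shatter, and at most one singleton does. So $1-\pi\ge q^{4+4\ci/\ce}-1/n$, and Lemma~\ref{lem:basic}(d) applies.
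\end{proof}

\subsection{Non-trivial Equilibria}
\label{sec:main}

We now prove Theorem~\ref{thm:main}. By Theorem~\ref{thm:nonempty} we may assume $q>q_0$. Fix an immunized player $z$ and write $\Gamma=C_z$. By Lemma~\ref{lem:basic}(d), it suffices to derive a contradiction from the assumption
\begin{equation}
\label{eq:assume}
\pi\ge Tn^{-1/8},
\end{equation}
where $T$ is a large constant. Implied constants below do not depend on $T$. Note that~\eqref{eq:assume} forces $n\ge T^8$.

The argument has three parts. First, the open edges almost always contain a shattering cluster, although the attack may miss it (Lemma~\ref{lem:exists}). Second, $G_0$ consists of one $2$-connected block with small pieces attached (Lemma~\ref{lem:block}). Third, almost every player buys at most one edge of this block (Lemmas~\ref{lem:sqrt} and~\ref{lem:one}). The block must then contain a long path of vertices of degree two, and such a path is incompatible with the first part.

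By Lemma~\ref{lem:basic}(a), at most one cluster shatters. Let $Q$ be that cluster, or $Q=\emptyset$ if there is none. Then $Q$ is determined by the open edges, and $\Col$ is the event $a\in Q$.

\begin{lemma}
\label{lem:exists}
Every event $\mathcal E$ determined by the open edges satisfies
\begin{equation}
\label{eq:transfer}
\Pr[\mathcal E]\le\frac4\pi\Pr[\mathcal E\cap\Col]+O(n^{-5/24}).
\end{equation}
In particular, every non-empty connected set $S$ satisfies
\begin{equation}
\label{eq:hit}
\Pr[Q\cap S=\emptyset]\le\frac{8\lambda}{\pi|S|}+O(n^{-5/24}).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu=\E|Q|=\pi n\ge n^{7/8}$. Since $\Pr[\mathcal E\cap\Col]\ge(\pi/4)\Pr[\mathcal E,\ |Q|\ge\mu/4]$, for~\eqref{eq:transfer} it suffices to show that $\Pr[|Q|<\mu/4]=O(n^{-5/24})$.

Let $t=n^{1/3}$ and call a cluster \emph{large} if it has more than $t$ vertices. Let $Y$ count the vertices in large clusters, and let $Y'$ count those among them that are outside $Q$. Then $|Q|-t\le Y\le|Q|+Y'$, so $\E Y\ge0.9\mu$.

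If $u$ lies in a large cluster other than $Q$, then with probability at least $t/n$ the attack kills $u$ without a collapse. By Lemma~\ref{lem:basic}(c), $u$ lies in such a cluster with probability at most $9\lambda/t$. Hence $\E Y'\le9\lambda n/t$.

Let $\Delta_e$ be the value of $Y$ with $e$ open minus its value with $e$ closed. Then $0\le\Delta_e\le2t$, and $\Delta_e$ is independent of the state of $e$. An open edge with $\Delta_e\ne0$ is a bridge in the open subgraph of a large cluster, and there are at most $Y$ such bridges. The Efron--Stein inequality (Appendix~\ref{app:tools}) gives
\[
\operatorname{Var}Y\le q\sum_e\E[\Delta_e^2;\ e\text{ open}]\le4t^2\,\E Y .
\]
By the inequalities of Chebyshev and Markov,
\[
\Pr[|Q|<\mu/4]\le\Pr[Y\le\E Y/2]+\Pr[Y'\ge\mu/5]\le\frac{16t^2}{\E Y}+\frac{45\lambda n}{t\mu}=O(n^{-5/24}).
\]

For~\eqref{eq:hit}, pick $w\in S$. A collapse with $Q\cap S=\emptyset$ has $|C_w|\ge|S|$. By Lemma~\ref{lem:basic}(b), this has probability at most $2\lambda/|S|$. Now apply~\eqref{eq:transfer}.
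\end{proof}

\begin{lemma}
\label{lem:block}
There are a $2$-connected block $B$ of $G_0$ and a partition of the vertices of $G_0$ into connected sets $P(h)\ni h$, one for each $h\in B$, such that $|P(h)|\le3\lambda/\pi$ and every edge between two different parts is an edge of $B$.
\end{lemma}
\begin{proof}
Let $h\in G_0$, and let $r$ be the size of the largest component of $G_0-h$. The set $K^h$ lies within one component of $G-h$, and $C^h_h$ contains the rest of $G_0$. So $|C^h_h|\ge|G_0|-r$ in every outcome. Lemmas~\ref{lem:imm} and~\ref{lem:basic}(b) give $\pi(|G_0|-r)\le\ci+2\lambda\le3\lambda$. Thus one component of $G_0-h$ contains all but $3\lambda/\pi=o(n)$ vertices of $G_0$.

In the block-cut tree of $G_0$, direct the edge between a cut vertex $h$ and a block $B\ni h$ towards $B$ if this large component contains $B-h$, and towards $h$ otherwise. Every cut vertex has an outgoing edge, so some block $B$ is a sink. For $h\in B$, let $P(h)$ be the complement in $G_0$ of the component of $G_0-h$ that contains $B-h$. These sets have the stated properties. Since they are small, $B$ has at least three vertices and is $2$-connected.
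\end{proof}

We first give a crude bound that holds for every player.

\begin{lemma}
\label{lem:sqrt}
Every player buys $O(\sqrt n)$ edges of $B$.
\end{lemma}
\begin{proof}
Suppose that $u$ buys the edges $uv_0,\dots,uv_k$ of $B$, and let $j=\lceil6\sqrt{\lambda n/\ce}\rceil$. Let $u$ immunize, drop $uv_1,\dots,uv_k$, and link to $j$ independent uniformly random vertices. Her expenditure falls by at least $(k-j)\ce-\ci$.

Her expected loss in collapses is at most $2\lambda$, by Lemma~\ref{lem:basic}(b). In other outcomes she can lose only those components of $G-u-K$ that contain some $v_i$ but neither $v_0$ nor a sampled vertex. Fix $i\ge1$ and a path from $v_i$ to $v_0$ in $B-u$. Suppose that the component of $v_i$ has $\ell\ge1$ vertices and misses $v_0$. Then the first dead vertex of the path occurs after $r$ steps, for some $1\le r\le\ell$. Averaged over the sample, the loss from this component is at most
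\[
\ell e^{-j\ell/n}\le(n/j)\,e^{-jr/(2n)} .
\]
By Lemma~\ref{lem:basic}(c), the expected loss due to $v_i$ outside collapses is at most
\[
\sum_{r\ge1}\frac{9\lambda}{n}\cdot\frac nj\,e^{-jr/(2n)}\le\frac{18\lambda n}{j^2}\le\frac{\ce}{2}.
\]
No choice of the sample is profitable, so $(k-j)\ce-\ci\le2\lambda+k\ce/2$. Hence $k\le2j+6\lambda/\ce$.
\end{proof}

The next lemma is the core of the proof. Let $z'$ be the vertex of $B$ with $z\in P(z')$.

\begin{lemma}
\label{lem:one}
Let $u\in B\setminus\{z'\}$ and $\gamma=\Pr[\Col,\ u\in\Gamma]$. If $\gamma\le n^{-3/8}$, then $u$ buys at most one edge of $B$.
\end{lemma}
\begin{proof}
Suppose that $u$ buys two edges $D=\{uv_1,uv_2\}$ of $B$. Since $B$ is $2$-connected and $u\ne z'$, each $v_i$ has a path to $z$ in $G-u$. Let $A_i$ be the component of $v_i$ in $G-D-K$ if $u$ and $v_i$ survive and this component contains neither $u$ nor $z$. Otherwise let $A_i=\emptyset$. Put
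\[
\beta=\Pr[u\notin K\cup\Gamma].
\]

\emph{Step 1: the two deviations.} Let $u$ drop $D$ and buy the edge $uz$, unless she is still adjacent to $z$. She saves at least $\ce$, and $K$ does not grow. Whenever $u\notin K$, her new component contains $(C_u\cup\Gamma)\setminus(A_1\cup A_2)$. If also $u\notin\Gamma$, she gains at least the vertex $z$. The deviation is not profitable, so
\begin{equation}
\label{eq:swap}
\ce+\beta\le\E|A_1\cup A_2| .
\end{equation}
Next, $A_1\cup A_2\subseteq C_u\setminus\{u\}$, and $z$ does not want to link to $u$. So~\eqref{eq:anchor} gives $\E[|A_1\cup A_2|;\ u\notin\Gamma]\le\ce-\beta$. Subtracting this from~\eqref{eq:swap},
\begin{equation}
\label{eq:slack}
2\beta\le\E[|A_1|;\ u\in\Gamma]+\E[|A_2|;\ u\in\Gamma].
\end{equation}
We will use~\eqref{eq:slack} to show that $\beta$ is small, and then contradict~\eqref{eq:swap}.

\emph{Step 2: comparison of outcomes.} Fix $i$. Let $S$ range over the admissible sets that contain $v_i$ and not $z$. Every non-empty value of $A_i$ is such a set. Define the events
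\[
\B_S=\{G-S-W_S\text{ has a path from }u\text{ to }z\},\qquad \B'_S=\{u\notin W_S\}.
\]
Both are decreasing and determined by the states of the edges of $G-D-S$, and $\B_S\subseteq\B'_S$. If $A_i=S$, then $K=\tilde K=W_S$ and $u$ is the only surviving neighbor of $S$. Hence
\begin{equation}
\label{eq:incl}
\{A_i=S\}\subseteq\A_S\cap\B'_S,\qquad\{A_i=S,\ u\in\Gamma\}\subseteq\A_S\cap\B_S .
\end{equation}

Both edges of $D$ are closed with probability at least $q^2$, independently of $\A_S$, $\B_S$ and $\B'_S$. Suppose that they are closed and that $\A_S\setminus\B_S$ occurs. Then $K=W_S$ and $S\subseteq C_{v_i}$. A surviving path from $S$ to $z$ would have to leave $S$ for the last time through $u$, and then $\B_S$ would hold. So $z\notin C_{v_i}$. By~\eqref{eq:anchor},
\begin{equation}
\label{eq:mass}
\sum_S|S|\Pr[\A_S\setminus\B'_S]\le\sum_S|S|\Pr[\A_S\setminus\B_S]\le\ce/q^2=O(1).
\end{equation}

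Now suppose instead that $D$ is closed and that $Q$ meets $S$. Every vertex of $Q\setminus S$ has an open path to $S$, and this path first enters $S$ from $Z$. So $Q\subseteq S\cup W_S$. Therefore
\begin{align*}
q^2\Pr[\B_S]&\le\Pr[Q\cap S=\emptyset]+\Pr[G-Q\text{ has a path from }u\text{ to }z],\\
q^2\Pr[\B'_S]&\le\Pr[Q\cap S=\emptyset]+\Pr[u\notin Q].
\end{align*}
In a collapse $K=Q$. The intersections of the two rightmost events with $\Col$ thus have probability at most $\gamma$ and $\beta+\gamma$, respectively. Since $\gamma/\pi\le n^{-1/4}$, Lemma~\ref{lem:exists} yields
\begin{equation}
\label{eq:bad}
\Pr[\B_S]=O\Bigl(\frac1{\pi|S|}+n^{-5/24}\Bigr),\qquad
\Pr[\B'_S]=O\Bigl(\frac1{\pi|S|}+\frac\beta\pi+n^{-5/24}\Bigr).
\end{equation}

\emph{Step 3: $\beta$ is small.} Let $M=n^{1/4}$. For $|S|\ge M$, \eqref{eq:bad} gives $\Pr[\B_S]=O(n^{-1/8})$. By~\eqref{eq:incl}, Lemma~\ref{lem:wire} and~\eqref{eq:mass},
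\[
\E[|A_i|;\ u\in\Gamma,\ |A_i|\ge M]=O(n^{-1/8}).
\]
Fix a path from $v_i$ to $z$ in $G-u$. If $1\le|A_i|<M$, the first vertex of this path outside $A_i$ is dead, and it occurs after fewer than $M$ steps. By Lemma~\ref{lem:basic}(c), this happens without a collapse with probability at most $9\lambda M/n$. Hence
\[
\E[|A_i|;\ u\in\Gamma,\ |A_i|<M]\le M(9\lambda M/n+\gamma)=O(n^{-1/8}).
\]
So $\E[|A_i|;\ u\in\Gamma]=O(n^{-1/8})$ for $i=1,2$. By~\eqref{eq:slack} and~\eqref{eq:assume}, $\beta/\pi=O(1/T)$.

\emph{Step 4: the edges are not worth their price.} Let $M'=\sqrt T/\pi$. For $|S|\ge M'$, \eqref{eq:bad} now gives $\Pr[\B'_S]=O(T^{-1/2})$. By~\eqref{eq:incl}, Lemma~\ref{lem:wire} and~\eqref{eq:mass},
\[
\E[|A_i|;\ |A_i|\ge M']=O(T^{-1/2}).
\]
Since $A_i$ is empty when $u\in K$, Step~3 also gives
\[
\E[|A_i|;\ |A_i|<M']\le M'\beta+\E[|A_i|;\ u\in\Gamma]=O(T^{-1/2}).
\]
Then~\eqref{eq:swap} says that $\ce=O(T^{-1/2})$, which is false for large $T$.
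\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume~\eqref{eq:assume}. By Lemma~\ref{lem:basic}(b),
\[
\sum_u\Pr[\Col,\ u\in\Gamma]=\E[|\Gamma|;\,\Col]\le2\lambda .
\]
So Lemma~\ref{lem:one} applies to all but $O(n^{3/8})$ vertices of $B$. By Lemma~\ref{lem:sqrt}, each of the others buys $O(\sqrt n)$ edges of $B$. Hence $|E(B)|\le|V(B)|+x$ for some $x=\Theta(n^{7/8})$.

All degrees in $B$ are at least $2$, and $\sum_{h\in B}(\deg_Bh-2)\le2x$. Let $R$ consist of the vertices of degree at least $3$ in $B$ together with one arbitrary vertex of $B$. Then $|R|\le2x+1$, and the degrees in $R$ sum to at most $6x+2$. Each component of $B-R$ is a path joined to $R$ by two edges, so there are at most $3x+1$ such paths.

Give each $h\in B$ the weight $|P(h)|$, which is $O(n^{1/8}/T)$ by Lemma~\ref{lem:block}. The total weight is at least $n-2\lambda$, and $R$ has weight $O(n/T)$. So for large $T$, one of the paths has weight $\Omega(n^{1/8})$, and it can be cut into two subpaths of weight $\Omega(n^{1/8})$ each. Let $S_1$ and $S_2$ be the unions of the sets $P(h)$ over these two subpaths. They are disjoint and connected, and exactly two edges of $G$ leave $S_1$.

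If those two edges are closed, no cluster meets both $S_1$ and $S_2$. By~\eqref{eq:hit},
\[
q_0^2\le\Pr[Q\cap S_1=\emptyset]+\Pr[Q\cap S_2=\emptyset]=O(1/T).
\]
This is false for large $T$. Hence $\pi=O(n^{-1/8})$, and Lemma~\ref{lem:basic}(d) completes the proof.
\end{proof}

The guarantee also holds for each player. By~\eqref{eq:add}, the benefits of any two players differ by at most $\lambda$. In a non-trivial equilibrium, every player therefore reaches $n-O(n^{7/8})$ players in expectation.

\section{Conclusions}
\label{sec:conclusions}

When immunization is available at a constant price, the two main conclusions of the deterministic theory of random attacks hold for every transmission probability. Equilibria have linearly many edges, and non-trivial equilibria are asymptotically optimal. The price of anarchy is $O(1)$ over non-empty equilibria and $1+O(n^{-1/8})$ over non-trivial ones.

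Three questions remain. The first is whether the welfare loss is $O(n)$ for every $p$. Theorem~\ref{thm:nonempty} gives this bound when $p$ is close to $1$ and when $p=O(1/n)$. The second is whether Theorem~\ref{thm:main} needs an immunized player, or only the option to immunize. Our proof uses her in~\eqref{eq:slack}, where the price of an edge cancels exactly. The third is to extend the results to adversaries who choose their target strategically.

\appendix

\section{Two Inequalities for Independent Edges}
\label{app:tools}

Consider finitely many edges, each open independently with probability $p$. An event is \emph{increasing} if it is preserved by opening edges, and \emph{decreasing} if it is preserved by closing edges.

\begin{lemma}[Harris~\cite{Harris}]
If $\A$ is increasing and $\B$ is decreasing, then $\Pr[\A\cap\B]\le\Pr[\A]\Pr[\B]$.
\end{lemma}

\begin{lemma}[Efron--Stein; see {\cite[Theorem~3.1]{BLM}}]
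Let $Y$ be a real function of the edge states, and let $\Delta_e$ be its value with $e$ open minus its value with $e$ closed. Then $\operatorname{Var}Y\le p(1-p)\sum_e\E[\Delta_e^2]$.
\end{lemma}

\section{Attacks on Vulnerable Vertices Only}
\label{app:goyal}

The random adversary of~\cite{Goyal} draws $a$ uniformly from $\U$, and does not attack if $\U=\emptyset$. A player who immunizes now changes the distribution of $a$.

\begin{pro}
Against this adversary, every equilibrium has $O(n)$ edges and Theorem~\ref{thm:main} holds. Theorem~\ref{thm:nonempty} holds with the exponent $4+4\ci/\ce$ replaced by another constant.
\end{pro}
\begin{proof}
Fix a non-empty equilibrium, let $n$ be large, and put $N=|\U|$. Lemma~\ref{lem:drop} and~\eqref{eq:anchor} involve no change of immunization, so they still hold. As in Lemma~\ref{lem:giant}, they imply that if anyone is immunized, then one component $G_0$ contains all edges and all immunized vertices. If $N=0$, then $G$ is connected and every edge is a bridge, so all claims follow. If $N=1$, the vulnerable player has benefit $0$ and could raise it to at least $n-1$ at price $\lambda$, which is impossible. So let $N\ge2$.

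For $u\in\U$ and $w\in V$, put $X=|C^u_u\cup C^u_w|$, with $K^u=\emptyset$ when $a=u$. The deviation in Lemma~\ref{lem:imm} now gives benefit $\E[X\mid a\ne u]$. Since $C_u=\emptyset$ when $a=u$, we obtain
\begin{equation}
\label{eq:goyal}
\E[X-|C_u|;\ a\ne u]+\frac1N\,\E[X\mid a\ne u]\le\lambda ,
\end{equation}
with $\ci$ in place of $\lambda$ if $w=u$. Both terms are non-negative.

We claim that $N\ge\epsilon n$ for a small constant $\epsilon>0$. Suppose not. By~\eqref{eq:goyal}, $\E[X\mid a\ne u]\le\lambda N$. Taking $w=u$ and arguing as in Lemma~\ref{lem:block}, for every vulnerable $u\in G_0$ the graph $G_0-u$ has a component $R_u$ that misses at most $\lambda N$ vertices of $G_0$. For $u\notin G_0$, put $R_u=G_0$. Each $R_u$ contains at least $n-(\lambda+1)N\ge n/2$ immunized vertices.

If $K$ meets $R_a$, each immunized vertex of $R_a$ lies in $C^u_u$ for some $u\in K\setminus\{a\}$. Indeed, follow a path in $R_a$ from that vertex to the first dead vertex. Summing the first term of~\eqref{eq:goyal} over $u\in\U$, with $w=u$, gives
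\[
\Pr[K\cap R_a\ne\emptyset]\cdot n/2\le\lambda N .
\]
For small $\epsilon$, a component of size at least $n/2$ therefore survives with probability at least $3/4$. For some $u\in\U$, the same holds conditionally on $a\ne u$. Averaging over $w$, we find $w$ with $\E[X\mid a\ne u]\ge3n/16>\lambda N$. This contradiction proves the claim.

Since $X\le n$ and $N\ge\epsilon n$, inequality~\eqref{eq:goyal} gives Lemma~\ref{lem:imm} with $\ci$ replaced by $\ci+1/\epsilon$. We redefine $\lambda$ accordingly. The only other deviation that changes immunization is the one in Lemma~\ref{lem:sqrt}. There the old benefit is zero when $a=u$, and conditioning on $a\ne u$ only increases the probability of every other outcome. So the estimate of the loss remains valid.

The first step of Lemma~\ref{lem:giant} is unchanged if nobody is immunized. Otherwise all vertices outside $G_0$ are isolated and vulnerable, so $\Pr[a\notin G_0]\ge1-|G_0|/n$, which is what that step needs. All remaining steps use the distribution of $a$ only through the fact that every vulnerable vertex is attacked with the same probability. This probability now lies between $1/n$ and $1/(\epsilon n)$, which affects only the constants.
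\end{proof}

\end{document}
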